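\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}_\ep}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mand}{\quad\text{and}\quad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sinc}{sinc}

\title{Wavelike Behavior in a Random FPUT System\\ without Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McGinnis and Wright showed that waves of length $1/\ep$ in a linear Fermi-Pasta-Ulam-Tsingou lattice with random masses and springs follow a wave equation, with an $\ell^2$ error that is almost surely $O(\sqrt{\log\log(1/\ep)})$ and is bounded in mean. We give a short, self-contained proof. Exponentially damped sums replace their random walks, and both estimates come from one deterministic inequality. The proof uses neither the law of the iterated logarithm nor martingales, and it asks less of the initial data.
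\end{abstract}

\section{Introduction}

We give a short proof of the long wave theorems of McGinnis and Wright \cite{MW} for the linear Fermi-Pasta-Ulam-Tsingou (FPUT) lattice
\begin{equation}\label{lattice}
m(j)\ddot u(j)=k(j)[u(j+1)-u(j)]-k(j-1)[u(j)-u(j-1)],\qquad j\in\Z.
\end{equation}
The masses $m(j)$ are i.i.d., with values in $[a_m,b_m]\subset(0,\infty)$, mean $\bar m$ and standard deviation $\sigma_m$. The reciprocals $1/k(j)$ of the spring constants are i.i.d., with values in $[a_k,b_k]\subset(0,\infty)$, mean $1/\tilde k$ and standard deviation $\sigma_k$. The two sequences may depend on each other.

A wave of unit amplitude and length $1/\ep$ has $\ell^2$ norm of order $\ep^{-1/2}$. The two main theorems of \cite{MW} bound its distance from a solution of the wave equation over times of order $1/\ep$. This distance is $O(\sqrt{\log\log(1/\ep)})$ almost surely and $O(\ep^{1/2}+\max\{\sigma_m,\sigma_k\})$ in mean. We recover these results in Theorems \ref{as thm} and \ref{mean thm}, and the resulting coarse-grained limits in Theorem \ref{cg thm}. The algebraic weights that \cite{MW} places on the data become a logarithmic weight in the first result. In the second they disappear, and three derivatives suffice instead of four.

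Periodic lattices are treated in \cite{Mielke,GMWZ}. Related random problems include the hydrodynamic limit of the chain \cite{BHO} and the time of validity of homogenization on the line \cite{SS}. The proof in \cite{MW} corrects the wave by two random walks, and most of its work goes into estimating a walk multiplied by a moving profile, uniformly in time. This is done once with the law of the iterated logarithm and again with Doob's maximal inequality, both times together with weighted sampling estimates.

We keep from \cite{MW} the form of the corrected wave and the energy argument, which also appears in \cite{SW,GMWZ}. Damping a corrector to make it stationary is a standard device in stochastic homogenization \cite{PV,GO}; see \cite{DGJ} for a recent use in estimates in mean. The closest precedent is \cite{MW2}, where McGinnis and Wright use autoregressive correctors and Hoeffding's inequality to justify a KdV approximation for a special class of random masses. McGinnis \cite{M} uses Hoeffding's inequality for a two-dimensional lattice. A union bound over individual sites, as in \cite{M}, would cost a factor $\sqrt{\log(1/\ep)}$ here. Our contribution is to reduce the error to \emph{averages} of the squared damped correctors, for which the double logarithm takes only a few lines.

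Write $(S^\pm f)(j):=f(j\pm1)$ and $\delta^\pm f:=\pm(S^\pm f-f)$. In terms of $r=\delta^+u$ and $p=\dot u$, the problem is
\begin{equation}\label{system}
\dot r=\delta^+p,\qquad m\dot p=\delta^-(kr),\qquad
r(j,0)=\frac{\Phi(\ep j)}{k(j)},\qquad p(j,0)=\Psi(\ep j).
\end{equation}
Throughout, $\ep\in(0,1)$, $\Phi,\Psi\in H^3(\R)$, and $T_0>0$ is fixed. Constants $C$ depend only on $a_m,b_m,a_k,b_k$ and $T_0$. Put
\[
c:=\sqrt{\tilde k/\bar m},\qquad
A:=\tfrac12\Big(\Phi-\sqrt{\tilde k\bar m}\,\Psi\Big),\qquad
B:=\tfrac12\Big(\Phi+\sqrt{\tilde k\bar m}\,\Psi\Big).
\]
The effective wave system $\partial_\tau Q_0=\tilde k\,\partial_XP_0$, $\bar m\,\partial_\tau P_0=\partial_XQ_0$ with data $(\Phi,\Psi)$ has the solution
\[
Q_0=B(X+c\tau)+A(X-c\tau),\qquad
P_0=\frac{B(X+c\tau)-A(X-c\tau)}{\sqrt{\tilde k\bar m}},
\]
and the error to be estimated is
\[
\Err:=\sup_{|t|\le T_0/\ep}\Big(\|r(\cdot,t)-Q_0(\ep\,\cdot,\ep t)/k\|_{\ell^2}
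+\|p(\cdot,t)-P_0(\ep\,\cdot,\ep t)\|_{\ell^2}\Big).
\]

In the variable $X=\ep j$ the wave moves only a bounded distance. We can therefore afford to take the supremum in time at each site, before summing over sites. This removes time from the problem before any probability is used. What remains is an average of a stationary sequence over a window of about $1/\ep$ sites.

Section \ref{hom sec} builds the corrected wave and bounds its residual at each site. Section \ref{prob sec} estimates the window averages. The main theorems are proved in Section \ref{err sec}, and the coarse-grained limits in Section \ref{cg sec}. Section \ref{conc sec} has closing comments.

\section{Homogenization with damped correctors}\label{hom sec}

To treat both equations in \eqref{system} at once, put
\[
w_-:=kr,\qquad w_+:=\sqrt{\tilde k\bar m}\,p,\qquad
\rho_+:=\tilde k/k,\qquad \rho_-:=m/\bar m.
\]
Each $\rho_\pm(j)$ has mean one and lies in $[1/b,b]$, where $b:=\max\{b_m/a_m,\,b_k/a_k\}$. In these variables the effective wave is
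\[
v_\pm(x,t):=B(\ep(x+ct))\mp A(\ep(x-ct)),\qquad x\in\R.
\]
A prime on $v_\pm$ means $\partial_x$, and we set $x=j$ whenever $v_\pm$ or its derivatives are used as sequences. Then
\begin{equation}\label{scaled}
\rho_\pm\dot w_\mp=c\,\delta^\pm w_\pm,\qquad
\dot v_\mp=c\,v_\pm',\qquad w_\pm(j,0)=v_\pm(j,0).
\end{equation}

Let $n\ge1$ be the integer for which $\gamma:=2^{-n}$ satisfies
\begin{equation}\label{dyadic}
\gamma\le\ep<2\gamma.
\end{equation}
The \emph{damped correctors} are the bounded sequences
\begin{equation}\label{chi}
\chi_\pm(j):=\pm\sum_{i\ge1}(1-\gamma)^{i-1}\big(\rho_\pm(j\mp i)-1\big).
\end{equation}
They depend on $\ep$ only through $n$. Splitting off the first term of the series gives $S^\pm\chi_\pm=(1-\gamma)\chi_\pm\pm(\rho_\pm-1)$, and therefore
\begin{equation}\label{chi eq}
\delta^\pm\chi_\pm=\rho_\pm-1\mp\gamma\chi_\pm
\mand |S^\pm\chi_\pm|\le|\chi_\pm|+b.
\end{equation}
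With $\gamma=0$, the equation in \eqref{chi eq} would define the random walks of \cite{MW}.

Define the corrected wave and its residual by
\[
\tilde w_\pm:=v_\pm+\chi_\pm v_\pm'
\mand
\Res_\pm:=\delta^\pm\tilde w_\pm-c^{-1}\rho_\pm\,\partial_t\tilde w_\mp .
\]
By \eqref{scaled}, $c^{-1}\partial_t\tilde w_\mp=v_\pm'+\chi_\mp v_\pm''$. The product rule $\delta^\pm(fh)=(\delta^\pm f)h+(S^\pm f)\delta^\pm h$ and \eqref{chi eq} show that the terms $\rho_\pm v'_\pm$ cancel, which leaves
\begin{equation}\label{res}
\Res_\pm=(\delta^\pm v_\pm-v_\pm')\mp\gamma\chi_\pm v_\pm'
+(S^\pm\chi_\pm)\,\delta^\pm v_\pm'-\rho_\pm\chi_\mp v_\pm''.
\end{equation}

We measure the correctors by
\[
Y_n(j):=\gamma\big(1+\chi_+(j)^2+\chi_-(j)^2\big).
\]
With $R:=1+cT_0$, we measure the part of the wave that can reach site $j$ by
\[
G(j):=\Big(\int_{\ep j-R}^{\ep j+R}g(X)\,dX\Big)^{1/2},
\qquad\text{where}\quad g:=\sum_{i=1}^3\big(|A^{(i)}|^2+|B^{(i)}|^2\big).
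\]

\begin{lemma}\label{site lemma}
At every site $j$ and for all $|t|\le T_0/\ep$,
\[
|\chi_\pm v_\pm'|+\ep^{-1}|\Res_\pm|\le C\sqrt{\ep Y_n(j)}\;G(j).
\]
\end{lemma}

\begin{proof}
If $|x-j|\le1$ and $|t|\le T_0/\ep$, then both points $\ep(x\pm ct)$ lie in $I=[\ep j-R,\ep j+R]$. Since $|I|\ge1$, every $f\in H^1(I)$ obeys
\[
\sup_I f^2\le\frac1{|I|}\int_If^2+2\int_I|ff'|\le2\int_I\big(f^2+(f')^2\big).
\]
Taking $f=A',A'',B',B''$ gives $|v_\pm'(x,t)|\le C\ep G(j)$ and $|v_\pm''(x,t)|\le C\ep^2G(j)$. By Taylor's theorem, $|\delta^\pm v_\pm-v_\pm'|$ and $|\delta^\pm v_\pm'|$ are also at most $C\ep^2G(j)$ at site $j$. Now \eqref{chi eq}, \eqref{res} and $\gamma\le\ep$ bound the left side of the claim by
\[
C\ep\big(1+|\chi_+(j)|+|\chi_-(j)|\big)G(j).
\]
Since $\ep\le\sqrt{2\ep\gamma}$, the lemma follows.
\end{proof}

\section{Probabilistic estimates}\label{prob sec}

The only random quantity we need to control is the window average
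\[
\bar Y_\ep(X):=\frac1{|J(X)|}\sum_{j\in J(X)}Y_n(j),
\qquad J(X):=\{j\in\Z:|\ep j-X|\le R\}.
\]
The set $J(X)$ consists of the integers in an interval of length $2R/\ep>2^n$, so
\begin{equation}\label{count}
2^n\le|J(X)|\le3R/\ep.
\end{equation}
Both estimates below use that $\sqrt\gamma\,\chi_\pm(j)$ is a linear combination of the independent, mean zero variables $\rho_\pm(i)-1$, whose squared coefficients add up to
\begin{equation}\label{coeff}
\sum_{i\ge1}\gamma(1-\gamma)^{2(i-1)}=\frac1{2-\gamma}\le1.
\end{equation}

\subsection{Almost sure estimate}

\begin{lemma}\label{as lemma}
There is a random variable $K\ge0$ with $\E[K]\le10$ such that, for all $\ep\in(0,1)$ and $X\in\R$,
\[
\bar Y_\ep(X)\le C\log(e+K)\,\log(e+|X|)\,\log\log(e+1/\ep).
\]
\end{lemma}

\begin{proof}
We begin with the standard exponential moment bound, following Hoeffding \cite{H}. If $|y|\le b$ and $\E[y]=0$, convexity gives $\E[e^{sy}]\le\cosh(bs)\le e^{b^2s^2/2}$ for all $s\in\R$. Independence, bounded convergence and \eqref{coeff} then give
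\[
\E\big[e^{s\sqrt\gamma\,\chi_\pm(j)}\big]\le e^{b^2s^2/2}.
\]
Integrating in $s$ against the centered Gaussian law of variance $1/(2b^2)$ yields $\E[e^{\gamma\chi_\pm(j)^2/(4b^2)}]\le\sqrt2$. With $\lambda:=1/(8b^2)$, Cauchy-Schwarz gives
\[
\E\big[e^{\lambda Y_n(j)}\big]\le e^{1/8}\sqrt2\le2
\qquad\text{for all } n\ge1,\ j\in\Z.
\]

Now collect all scales and all sites in one series:
\[
K:=\sum_{n\ge1}\sum_{j\in\Z}\frac{2^{-n}\,e^{\lambda Y_n(j)}}{n^2\,(1+2^{-n}|j|)^2}.
\]
Comparison with an integral shows $\sum_j2^{-n}(1+2^{-n}|j|)^{-2}\le3$, so $\E[K]\le6\sum_n n^{-2}\le10$.

Given $\ep$ and $X$, take $n$ from \eqref{dyadic}. Every $j\in J(X)$ has $2^{-n}|j|\le R+|X|$. By Jensen's inequality and \eqref{count},
\begin{equation}\label{jensen}
e^{\lambda\bar Y_\ep(X)}\le2^{-n}\sum_{j\in J(X)}e^{\lambda Y_n(j)}\le K\,n^2\,(1+R+|X|)^2.
\end{equation}
Take logarithms and use $n\le1+\log_2(1/\ep)\le3\log(e+1/\ep)$. This bounds $\bar Y_\ep(X)$ by $C$ times the sum of the three factors in the statement. Each factor exceeds $1/4$, so their sum is at most a constant times their product.
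\end{proof}

\subsection{Boundedness in mean}

By \eqref{coeff}, $\E[\gamma\chi_\pm(j)^2]$ is at most the variance of $\rho_\pm(0)$. Hence, for every $X$,
\begin{equation}\label{mean Y}
\E\big[\bar Y_\ep(X)\big]\le\ep+\tilde k^2\sigma_k^2+\sigma_m^2/\bar m^2.
\end{equation}

\section{Error estimates}\label{err sec}

\subsection{The energy argument}

\begin{proposition}\label{master}
For every realization of the coefficients,
\[
\Err^2\le C\int_\R g(X)\,\bar Y_\ep(X)\,dX.
\]
\end{proposition}

\begin{proof}
For $h\in H^1(\R)$ we have $|h(j)|\le\int_j^{j+1}(|h|+|h'|)$. Thus the restriction $\cS h$ of $h$ to $\Z$ satisfies
\begin{equation}\label{sample}
\|\cS h\|_{\ell^2}\le\|h\|_{L^2}+\|h'\|_{L^2}.
\end{equation}
Since $A,B\in H^3$ and $\chi_\pm$ are bounded, it follows that $\tilde w_\pm\in C^1(\R;\ell^2)$. The same holds for $w_\pm$, which solve a linear equation on $\ell^2\times\ell^2$ with bounded generator. Below, $\|\cdot\|$ is the $\ell^2\times\ell^2$ norm of a pair indexed by $\pm$.

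The difference $\eta_\pm:=w_\pm-\tilde w_\pm$ solves
\[
\rho_\pm\dot\eta_\mp=c\,(\delta^\pm\eta_\pm+\Res_\pm),\qquad
\eta_\pm(0)=-\chi_\pm v_\pm'(0).
\]
Its energy $H:=\sum_j(\rho_+\eta_-^2+\rho_-\eta_+^2)$ lies between $\|\eta\|^2/b$ and $b\|\eta\|^2$. The adjoint of $\delta^+$ is $-\delta^-$, so
\[
|\dot H|=2c\,\Big|\sum_j(\eta_-\Res_++\eta_+\Res_-)\Big|\le C\sqrt H\,\|\Res\|.
\]
Integrate this inequality and use $w-v=\eta+\chi v'$. With Lemma \ref{site lemma}, we obtain
\[
\Err\le C\sup_{|t|\le T_0/\ep}\big(\|\chi v'\|+\ep^{-1}\|\Res\|\big)
\le C\Big(\ep\sum_jY_n(j)G(j)^2\Big)^{1/2}.
\]
Finally, Tonelli's theorem and \eqref{count} give
\[
\ep\sum_jY_n(j)G(j)^2=\ep\int_\R g(X)\sum_{j\in J(X)}Y_n(j)\,dX
\le3R\int_\R g(X)\,\bar Y_\ep(X)\,dX.\qedhere
\]
\end{proof}

\subsection{Almost sure error estimate}

Let $H^3_{\log}$ be the space of $F\in H^3$ for which
\[
\|F\|_{H^3_{\log}}^2:=\sum_{i=0}^3\int_\R\log(e+|X|)\,|F^{(i)}(X)|^2\,dX<\infty.
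\]

\begin{theorem}\label{as thm}
Fix $T_0>0$. There is an almost surely finite random variable $C_\omega$ such that, for all $\Phi,\Psi\in H^3_{\log}$ and all $\ep\in(0,1)$, the solution of \eqref{system} satisfies
\[
\Err\le C_\omega\big(\|\Phi\|_{H^3_{\log}}+\|\Psi\|_{H^3_{\log}}\big)\sqrt{\log\log(e+1/\ep)}.
\]
\end{theorem}

\begin{proof}
Insert Lemma \ref{as lemma} into Proposition \ref{master} and take $C_\omega:=C\sqrt{\log(e+K)}$. This is finite almost surely because $\E[K]<\infty$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 4.1]{MW}. The space $H^3_{LIL}$ used there has the weight $1+|X|\log\log(|X|+e)$ in place of $\log(e+|X|)$, so it embeds continuously in $H^3_{\log}$. As in \cite{MW}, the data enter only through their norms. We write $\log\log(e+1/\ep)$ because $\log\log(1/\ep)$ is not positive for $\ep\ge1/e$; the two are comparable for $\ep\le1/3$. The proof also shows that $C_\omega$ has Gaussian tails, since $\E[\exp(C_\omega^2/C^2)]\le e+10$.
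\end{remark}

\subsection{Error estimate in mean}

\begin{theorem}\label{mean thm}
Fix $T_0>0$. For all $\Phi,\Psi\in H^3$ and all $\ep\in(0,1)$, the solution of \eqref{system} satisfies
\[
\E[\Err]\le\big(\E[\Err^2]\big)^{1/2}
\le C\big(\|\Phi\|_{H^3}+\|\Psi\|_{H^3}\big)\big(\ep^{1/2}+\max\{\sigma_m,\sigma_k\}\big).
\]
\end{theorem}

\begin{proof}
Take the expectation in Proposition \ref{master}, and use Tonelli's theorem and \eqref{mean Y}.
\end{proof}

\begin{remark}
This contains \cite[Theorem 4.3]{MW}, where the data lie in $H^4_{sr}$, the space $H^4$ with weight $1+|X|$.
\end{remark}

\section{Coarse-graining}\label{cg sec}

As in \cite{Mielke,MW}, we compare sequences with functions through the low pass interpolation
\[
\cL[f](x):=\sum_{j\in\Z}f(j)\sinc(x-j),\qquad \sinc x:=\frac{\sin\pi x}{\pi x}.
\]
By Plancherel's theorem and Fourier series, the functions $\sinc(\cdot-j)$ form an orthonormal basis for the $L^2$ functions whose Fourier transform is supported in $[-\pi,\pi]$. Hence $\cL:\ell^2\to L^2$ is an isometry, and $\cL\cS$ fixes every such function.

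\begin{lemma}\label{interp}
If $f\in H^1(\R)$, then $\|\cL\cS f-f\|_{L^2}\le2\|f'\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $h$ be the part of $f$ with frequencies outside $[-\pi,\pi]$. Then $\cL\cS f-f=\cL\cS h-h$, and $\pi\|h\|_{L^2}\le\|h'\|_{L^2}\le\|f'\|_{L^2}$. By \eqref{sample},
\[
\|\cL\cS h-h\|_{L^2}\le2\|h\|_{L^2}+\|h'\|_{L^2}\le2\|f'\|_{L^2}.\qedhere
\]
\end{proof}

The next statement contains \cite[Theorems 5.3 and 5.4]{MW}.

\begin{theorem}\label{cg thm}
Let $r,p$ solve \eqref{system}. Put $Q_\ep(X,\tau):=\cL[kr(\cdot,\tau/\ep)](X/\ep)$, $P_\ep(X,\tau):=\cL[p(\cdot,\tau/\ep)](X/\ep)$ and
\[
D_\ep:=\sup_{|\tau|\le T_0}\big(\|Q_\ep(\cdot,\tau)-Q_0(\cdot,\tau)\|_{L^2}
+\|P_\ep(\cdot,\tau)-P_0(\cdot,\tau)\|_{L^2}\big).
\]
If $\Phi,\Psi\in H^3_{\log}$, then almost surely $D_\ep=O(\sqrt{\ep\log\log(1/\ep)})$ as $\ep\to0^+$. If $\Phi,\Psi\in H^3$, then $\E[D_\ep]=O(\sqrt\ep)$.
\end{theorem}

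\begin{proof}
Change variables to $x=X/\ep$ and $t=\tau/\ep$. Since $\cL$ is an isometry, Lemma \ref{interp} gives
\[
\|Q_\ep-Q_0\|_{L^2}=\sqrt\ep\,\|\cL w_--v_-\|_{L^2}
\le\sqrt\ep\,\|w_--\cS v_-\|_{\ell^2}+2\sqrt\ep\,\|v_-'\|_{L^2}.
\]
The same bound holds for $\sqrt{\tilde k\bar m}\,(P_\ep-P_0)$, with $w_+$ and $v_+$ on the right. Because $\|v_\pm'\|_{L^2}\le\sqrt\ep\,(\|A'\|_{L^2}+\|B'\|_{L^2})$, we get
\[
D_\ep\le C\sqrt\ep\,\Err+C\ep\big(\|\Phi\|_{H^1}+\|\Psi\|_{H^1}\big).
\]
Theorems \ref{as thm} and \ref{mean thm} complete the proof.
\end{proof}

\section{Conclusion}\label{conc sec}

Both error bounds of \cite{MW} follow from Proposition \ref{master}, one through an exponential moment and the other through a variance. No maximal inequality is needed, because Lemma \ref{site lemma} is uniform in time and the correctors change only at dyadic values of $\ep$. No algebraic weights are needed, because the correctors do not grow with $|j|$. The double logarithm comes from the factor $n^2$ in \eqref{jensen}, which is the price of controlling all dyadic scales at once. We have not addressed whether this rate is sharp, or what happens on longer time scales.

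\end{document}
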